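# The Nishimori line and first-order transitions

Claude

*Autonomous unpublished manuscript*

**Abstract.** On the Nishimori line the average energy is analytic and the specific heat is bounded. Iba derived these facts from Bayesian statistics, without gauge invariance, but they do not decide the order of the phase transition. We prove that nearest-neighbour models in every dimension $d\ge3$, with a large but fixed number of states per site, have a first-order transition on this line. The order parameter jumps from nearly 0 to nearly 1, with no latent heat. On a torus of side $N$ the jump is rounded over a window of exact order $N^{-d/2}$. The models include the Gaussian Potts gauge glass, a $\pm J$ model with multi-spin interactions, and an open set of codes, typically without gauge invariance.

## 1. Introduction

The exact results on the Nishimori line [1] hold on every lattice, so they say little about the transition that the line crosses. Iba [2] explained their origin. On this line the data are analysed with the model that generated them, and the energy identity and the specific heat bound express the optimality of that model. He showed that both survive without gauge invariance, and noted that his formulas then give little information on the phase diagram.

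In particular, an analytic energy excludes latent heat but does not exclude a jump of the order parameter. Such jumps occur in mean-field models [3, 4]. Krzakala and Zdeborová [5] found numerical signs of one in a three-dimensional five-spin model. They posed the existence or impossibility of a first-order transition on the Nishimori line in finite dimension as an open problem, because it would provide a realization of the ideal glass transition (see also [6]). Ordered phases on this line have been constructed rigorously [7, 8], but we know of no published solution of this problem.

We solve it by continuing Iba's argument. Bayes' formula also yields inequalities for the free energy of a domain of arbitrary shape, and these are accurate enough to detect a surface tension. This has two benefits. No symmetry between the competing phases is needed, and no gauge invariance is needed.

Sections 2 and 3 give the general framework, the models and the theorem. Sections 4 and 5 contain the proof. The last two sections discuss earlier work and decoding. We assume only elementary information theory and standard concentration inequalities.

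## 2. Bayesian Framework

Let $\mathbb T=(\mathbb Z/N\mathbb Z)^d$ and $n=N^d$. Edges $e=(i,j)$ point in the positive coordinate directions, and $z_e=z_i-z_j$ for any configuration $z$. For a set $A$ of sites, $E(A)$ is the set of edges with both ends in $A$, and $\partial A$ is the set of edges with exactly one end in $A$.

The message $x=(x_i)$ has independent uniform entries in an abelian group of order $q$. Each difference $x_e$ is sent through a channel for a time $t$. Given $x$, the data $y$ received on different edges or in disjoint time intervals are independent. Their law depends only on $x_e$ and the length of the interval. Let $w_e(c)>0$ be the likelihood ratio of the hypothesis $x_e=c$ against a fixed reference law. It is multiplicative over time intervals, and the posterior distribution is

$$p(x'|y)\propto\prod_e w_e(x'_e).$$

We write $\langle\ \rangle$ for the posterior average, $[\ ]$ for the average over all random variables, and $H$ for entropy. Iba's basic identity says that $(x,y)$ and $(x',y)$ have the same law.

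Put $\tau=x'-x$. An edge is *correct* if $\tau_e=0$ and *wrong* otherwise. The entropy density, the error rate and the order parameter are

$$s(t)=\frac{H(x|y)}n,\qquad \rho(t)=\Pr(\tau_e\ne0),\qquad Q(t)=\frac1{n^2}\sum_{i,j}\Pr(\tau_i=\tau_j).$$

If $P_e$ is the posterior law of $x_e$, then $1-\rho=[\sum_cP_e(c)^2]$, and $Q$ has a similar expression. By Jensen's inequality, $\rho$ is non-increasing and $Q$ is non-decreasing in $t$.

By a *free energy* we mean, up to the usual sign, a random variable

$$f=\log\sum_{\tau\in\mathcal S}\exp\sum_eU_e(\tau),\qquad U_e(\tau)=\log\frac{w_e(x_e+\tau_e)}{w_e(x_e)}.$$

Here $\mathcal S$ is a fixed non-empty set, and each edge is observed for a fixed time between $0$ and $(4/d)\log q$. Two examples are

$$h(R)=-\log p(x_R\,|\,y\text{ on }E(R)),\qquad \bar h(S)=-\log p(x_S\,|\,y,\ x\text{ outside }S).$$

They correspond to free and to fixed boundaries. We put $h=h(\mathbb T)$, so $[h]=ns$. A superscript will indicate the time.

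The channel has a parameter $\varepsilon\ge0$, and we set

$$\delta=\varepsilon+(\log q)^{-1/2},\qquad\sigma=\delta\log q.$$

Throughout, $\delta$ is small. The letter $C$ denotes constants independent of $q,\varepsilon,N,t$. We use three properties of the channel.

**(A1)** For an interval of length $u$, given $x$, and for $c\ne x_e$,
$$[\log w_e(x_e)]=\frac u2,\quad [w_e(c)]\le e^{\varepsilon u},\quad [w_e(x_e)]\le e^{Cu},\quad \Big[\frac{w_e(x_e)}{w_e(c)}\Big]\le e^{Cu}.$$

**(A2)** Prolonging the observation of one edge $e$ increases the mutual information between $x$ and $y$ at rate $\frac12[\Phi(P_e)]$. The function $\Phi$ is concave with values between 0 and 1. With $r=1-\sum_cP(c)^2$, it satisfies $r-\varepsilon\le\Phi(P)\le Cr$ and $1-r\le2(1-\Phi(P))+\varepsilon$.

**(A3)** Let $f$ be a free energy, or a sum of terms $\log w_e(x_e)$ over distinct edges in the same range of times.

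- The average of $f$ over the data on the edges at a site $i$ changes by at most $C\varepsilon\log q$ when $x_i$ is changed.
- If only the data on $j$ edges are random, then $[e^{\lambda(f-[f])}]\le e^{C\lambda^2j\log q}$ for $|\lambda|\le1$.

Let $\mu(t)=[\Phi(P_e)]$ when all edges are observed for time $t$. By concavity, withholding data can only increase $[\Phi(P_e)]$. So $\mu$ is non-increasing, and

$$s(t)=\log q-\frac d2\int_0^t\mu,\qquad \rho-\varepsilon\le\mu\le C\rho,\qquad 1-\rho\le2(1-\mu)+\varepsilon.\tag1$$

The first lemma is a standard form of the Gibbs inequality. It bounds the gain from choosing an index after seeing the data.

> **Lemma 1.** Suppose $[e^{V_\pi}]\le e^{c_\pi}$ for every $\pi$ in a finite set. Then $[V_\Pi]\le[c_\Pi]+H(\Pi)$ for any random index $\Pi$.

*Proof.* If $p$ is the law of $\Pi$, Jensen's inequality gives $[V_\Pi-c_\Pi+\log p(\Pi)]\le\log\sum_\pi p(\pi)[e^{V_\pi-c_\pi}]\le0$. ∎

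The letter $M$ will denote any positive random variable with $[M]\le1$. A term $\log M_\pi$ therefore costs at most $H(\Pi)$ at a random index.

Suppose $\Pi$ is a function of $\tau$, and let $f_\pi$ be the free energy of the set $\{\Pi=\pi\}$. This set has posterior probability $e^{f_\pi-h}$, so

$$ns=[f_\Pi]+H(\Pi|x,y)\le[f_\Pi]+H(\Pi).\tag2$$

> **Lemma 2.** Let $f_+$ be obtained from a free energy $f_-$ by observing the edges of a set $F$ for an additional time $u$. Put $J_F=\sum_{e\in F}(\log w_e(x_e)-u/2)$, where $w_e$ refers to the added interval.
>
> (a) If every $\tau\in\mathcal S$ has at most $j$ wrong edges in $F$, then $f_-\le f_++Cuj+\log M$.
>
> (b) If every $\tau\in\mathcal S$ has at most $j$ correct edges in $F$, then $f_+\le f_--(\frac12-\varepsilon)u|F|+Cuj-J_F+\log M$.

*Proof.* We have $e^{f_+-f_-}=\langle\prod_Fw_e(x_e+\tau_e)/w_e(x_e)\rangle_-$, where the weights of this average are those of $f_-$ and do not involve the new data. For (a), use $1/\langle X\rangle\le\langle1/X\rangle$ and apply (A1). For (b), multiply by $\prod_Fw_e(x_e)$ and apply (A1). ∎

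If $F$ is determined by a random index $\Pi$, then (A3) and Lemma 1 give

$$|[J_F]|\le C\sigma\big([|F|]+H(\Pi)\big).\tag3$$

> **Lemma 3.** For all fixed sets $R$ and $S$,
> $$[h(R)]\le s|R|+\frac t4|\partial R|,\qquad[\bar h(S)]\le s|S|.$$

*Proof.* By (A2), the data on $E(R)$ carry information at least $\frac12|E(R)|\int_0^t\mu$. Now use $|E(R)|=d|R|-\frac12|\partial R|$, (1) and $\mu\le1$.

For the second bound, order the sites. The chain rule gives $[\bar h(S)]\le\sum_{i\in S}H(x_i|y,x_{<i})$. Average this over all translates of $S$. ∎

## 3. The Nishimori Line

We apply this framework to two $q$-ary versions of the pair product code of [2, 9].

**The Gaussian model.** Choose unit vectors $\varphi(c)\in\mathbb R^q$ with $|\varphi(c)\cdot\varphi(c')|\le\varepsilon$ for $c\ne c'$. With independent Brownian motions $B_e$, set

$$y_e(t)=t\varphi(x_e)+B_e(t),\qquad w_e(c)=\exp\big(y_e(t)\cdot\varphi(c)-t/2\big).$$

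For $\varepsilon=0$ and the group $\mathbb Z_q$, this is the Gaussian Potts gauge glass [10] on its Nishimori line. For a generic code, $\varphi(c)\cdot\varphi(c')$ is not a function of $c-c'$, and the local shifts of $x$ are not gauge symmetries.

Property (A1) is a Gaussian integral. Property (A2) is the I-MMSE formula [11], with $\Phi(P)=1-|\sum_cP(c)\varphi(c)|^2$, which lies between $(1-\varepsilon)r$ and $(1+\varepsilon)r$.

For the first part of (A3), note that the Gaussian variables $U_e(\tau)$ have means and covariances within $C\varepsilon t$ of their values for $\varepsilon=0$. Those values do not depend on $x$. By Gaussian interpolation, the mean of $\log\sum\exp$ changes by at most the largest change of a mean plus the largest change of a covariance. The second part of (A3) is Gaussian concentration.

**The $\pm J$ model.** Let the group be $\mathbb F_2^m$, so that each site carries $m$ Ising spins. Fix $0<p<1/2$, on which the constants may depend. Put $\theta=1-2p$ and

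$$\psi(z)=\tfrac12\{(1+z)\log(1+z)+(1-z)\log(1-z)\}=\sum_{k\ge1}\frac{z^{2k}}{2k(2k-1)}.$$

On each edge, observations arrive as a Poisson process of rate $1/(2\psi(\theta))$. Each consists of a uniform vector $\chi\in\mathbb F_2^m$ and the sign $J=(-1)^{\chi\cdot x_e}$, flipped with probability $p$. Then

$$w_e(c)=\prod\big(1+\theta J(-1)^{\chi\cdot c}\big),$$

where the product runs over the observations on $e$. The posterior is a short-range $\pm J$ multi-spin model at the Nishimori temperature, $\tanh\beta=\theta$. Here $t$ controls the density of interactions, and $\varepsilon=0$.

Property (A1) holds because $\chi\cdot(c-x_e)$ is a fair bit when $c\ne x_e$.

Let $\hat P(\chi)=\sum_cP(c)(-1)^{\chi\cdot c}$. A new observation gives information $\psi(\theta)-\psi(\theta\hat P_e(\chi))$. So $1-\Phi$ is the average over $\chi$ of $\psi(\theta\hat P)/\psi(\theta)$. By the series for $\psi$, this ratio lies between $\hat P^2/2$ and $\hat P^2$, and is at least $1-C(1-\hat P^2)$. The average of $\hat P^2$ is $1-r$, which gives (A2).

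For (A3), the law of the $U_e$ does not depend on $x$, and one observation changes $f$ by at most $C$. Revealing the observations in order of time gives a martingale with bounded jumps that occur at rate $Cj$. This yields the exponential bound.

In both models, Iba's identity applied to the energy $\mathcal E=-\sum_e\log w_e(x'_e)$ gives

$$[\langle\mathcal E\rangle]=-\frac{dnt}2,\qquad[\langle\mathcal E^2\rangle-\langle\mathcal E\rangle^2]\le Cnt.$$

Neither formula shows any singularity. Our main result is that the entropy has one.

> **Theorem.** Let $d\ge3$. For both models there are constants $\delta_0,K,C$, depending only on $d$ (and $p$), with the following property. Suppose $\delta\le\delta_0$ and put $\eta=K\sqrt\delta$. Let $N$ be a sufficiently large power of two. Let $a$ be the last time with $\mu\ge1-\eta$, and $b$ the first time with $\mu\le\eta$.
>
> (i) Both $a$ and $b$ are within $C\sqrt\delta\log q$ of $(2/d)\log q$.
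>
> (ii) We have $c_qN^{-d/2}\le b-a\le C(\log q)N^{-d/2}$, with $c_q>0$ independent of $N$.
>
> (iii) We have $Q\le C\eta$ for $t\le a$, and $Q\ge1-C\eta$ for $t\ge b$.
>
> (iv) As $N\to\infty$, $a$ and $b$ converge to one point $t_c$. The limit of $s$ exists and is not differentiable at $t_c$. Its left derivative there is at most $-\frac d2(1-\eta)$, and its right derivative is at least $-\frac d2\eta$.

The alphabet stays fixed in the limit (iv). By (1), the error rate also falls from $1-C\eta$ to $C\eta$ across the window.

## 4. Free Energies of Random Domains

Lemma 3 concerns fixed sets, whereas the domains of a sample adapt to the disorder. We now bound what this adaptation can gain.

Let $\mathcal F_A$ be generated by $x_A$ and all data on $E(A)$. For $f$ as in (A3) and each fixed $A$, define

$$G_A=[f|\mathcal F_A]-[f].$$

If $A'\subset A$, pass from $\mathcal F_{A'}$ to $\mathcal F_A$ by revealing first the new sites and then the new edges. When a site is revealed, none of its edges has been revealed yet. Thus (A3) bounds the site increments by $C\varepsilon\log q$, and it also controls the edge increment. Comparing two arbitrary sets through their intersection, and using the Cauchy–Schwarz inequality, we obtain

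$$\big[e^{\lambda(G_A-G_{A'})/\sigma}\big]\le e^{C\lambda^2|A\triangle A'|},\qquad|\lambda|\le1.\tag4$$

In particular,

$$\Pr\big(|f-[f]|>u\sigma N^{d/2}\big)\le Ce^{-u}.\tag5$$

The next lemma uses the coarse-graining of Fisher, Fröhlich and Spencer [12], combined with entropy as in [13].

> **Lemma 4.** Let $A$ be a random set of sites. Let $T$ be a random connected set of sites that contains the origin and satisfies $\partial A\subset E(T)$. Then
> $$|[G_A]|\le C\sigma\big([|T|]+N^{d/2}\big).$$

*Proof.* Write $N=2^L$. Let $A_k$ be the union of the dyadic cubes of side $2^k$ that are at least half filled by $A$. Then $A_0=A$, and $A_L$ is empty or equal to $\mathbb T$.

In a box $B$ with sides $2^k$ or $2^{k+1}$, joining all pairs of sites by coordinate paths shows that

$$\min(|A\cap B|,|B\setminus A|)\le C2^k|\partial A\cap E(B)|.$$

Applied to single cubes, this gives $|A_k\triangle A_{k+1}|\le C2^k|T|$. Now apply it to two adjacent cubes, exactly one of which lies in $A_k$. Their union contains at least $2^{k(d-1)}/C$ edges of $\partial A$. Hence the boundary of $A_k$ has at most $C|T|2^{-k(d-1)}$ faces.

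The set $A_k$ is determined by these faces and one further bit. For each face, choose a point of $T$ in one of its two cubes. Given this point, there are at most $C$ possibilities for the face. List the points along a tour of $T$ that starts at the origin and has length at most $2|T|$.

The successive displacements have lengths $r_i$ with $\sum r_i\le2|T|$. A prefix code describes each displacement with $C(1+\log(1+r_i))$ digits. Since $\log(1+r)\le kd+r2^{-k(d-1)}$, we get

$$H(A_k)\le C+C(k+1)2^{-k(d-1)}[|T|].$$

Apply Lemma 1 and (4) to the random pair $(A_k,A_{k+1})$, with $\lambda=\pm2^{-kd/2}$. This gives

$$\sigma^{-1}\big|[G_{A_k}-G_{A_{k+1}}]\big|\le C(k+1)2^{-k(d-2)/2}[|T|]+C2^{kd/2}.$$

In the same way, $|[G_{A_L}]|\le C\sigma N^{d/2}$. Sum over $k$. The first series converges because $d\ge3$. ∎

Next we bound the free energies of domains by the variables $G_A$, sample by sample.

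> **Lemma 5.** Take $f=h$. Let $R$ be a fixed set and $D=\mathbb T\setminus R$. Let $S\subset D$ have no site adjacent to $R$. Then
> $$h(R)\le s|R|+\Big(\frac t4+\frac t2(1-\mu)\Big)|\partial R|+G_R+\log M,\tag6$$
> $$\bar h(S)\le s|S|+H(x_{D\setminus S}|y)+C\varepsilon(\log q)|\partial R|+G_D.\tag7$$

*Proof.* Let $\Lambda$ be the likelihood ratio of the data on $\partial R$, given all other data, against the reference law. Then $[1/\Lambda]=1$, and Bayes' formula gives

$$h=h(R)+h(D)+\log\Lambda-\sum_{e\in\partial R}\log w_e(x_e).$$

Condition on $\mathcal F_R$, which determines $h(R)$ and is independent of $h(D)$. With $M=[1/\Lambda\,|\,\mathcal F_R]$, Jensen's inequality gives

$$h(R)\le G_R+ns-[h(D)]+\frac t2|\partial R|+\log M.$$

By (A2), the edges of $\partial R$ add information at least $\frac t2\mu|\partial R|$. So $ns-[h(D)]\le[h(R)]-\frac t2\mu|\partial R|$, and Lemma 3 gives (6).

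For (7), restrict the sum defining $h$ to configurations with $\tau=0$ on $D\setminus S$. The sum factorizes, so $h\ge\bar h(S)+\bar h(R)$. Condition on $\mathcal F_D$, which determines $\bar h(S)$. By (A3),

$$[\bar h(R)|\mathcal F_D]\ge[\bar h(R)]-C\varepsilon(\log q)|\partial R|.$$

Finally, the chain rule and the Markov property of the posterior give

$$ns-[\bar h(R)]=H(x_D|y)=H(x_{D\setminus S}|y)+[\bar h(S)].$$

Now apply Lemma 3. ∎

The bound (6) is accurate when $\mu$ is near 1, and (7) is accurate when $\mu$ is near 0. We shall therefore use them at different times.

## 5. The Transition

We restrict $t$ to the range $(1/d)\log q\le t\le(4/d)\log q$, where $\sigma$ is comparable to $\delta t$. We take $N\ge1/\delta$. In this section $C$ does not depend on $K$. We choose $K$ large first and $\delta_0$ afterwards, so that $\eta$ is small.

### A rough estimate

A *cluster* is a connected component of the graph of correct edges. It is *trivial* if it is a single site. Let $\kappa$ be the number of clusters and $W$ the set of wrong edges. Let $Y$ be the set of trivial clusters that carry the most frequent value of $\tau$, with ties broken by a fixed rule.

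At most $q^{\kappa-|Y|+1}$ configurations share a given pair $\Pi=(W,Y)$, and $H(\Pi)\le Cn$. Apply Lemma 2(b) to $F=W$, starting from time zero. With (2) and (3), we get

$$ns\le\Big[(\kappa-|Y|)\log q-\frac t2|W|\Big]+C\delta tn.$$

Put $\gamma=\log q-dt/2$ and $\gamma_+=\max(\gamma,0)$. Then $s\ge\gamma_+$ by (1), and

$$\kappa\log q-\frac t2|W|=\kappa\gamma-\frac t4\sum_X(|\partial X|-2d),$$

where $X$ runs over the clusters.

At most $n/N$ clusters contain a whole coordinate line. Any other cluster has at least two boundary edges on each line that it meets. If such a cluster is non-trivial, then $|\partial X|\ge4d-2$, so $|\partial X|-2d\ge\frac25|\partial X|$. Consequently

$$[\gamma_+n-\gamma\kappa]+\frac t{10}\Big[\sum_{|X|\ge2}|\partial X|\Big]+[|Y|]\log q\le C\delta tn.\tag8$$

All three terms on the left are non-negative.

If $\gamma>0$, non-trivial clusters cover at most $2(n-\kappa)$ sites, so $1-\rho\le C\delta t/\gamma$. If $\gamma<0$, we use $|W|\le d\kappa+\sum_{|X|\ge2}|\partial X|$ to get $\rho\le C\delta t/|\gamma|$.

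By (1), the same bounds hold for $\mu$. Hence $a$ and $b$ lie in our range, and $|\gamma|\le C\delta t/\eta$ between them. This proves (i). It also gives a first bound on the width of the window:

$$\Delta:=b-a\le C\sqrt\delta\,t/K.\tag9$$

### Domains and walls

Let $\ell$ be a power of two with $2\le\ell\le N/4$. Call a set *small* if it lies in a cube of side $\ell$, and *large* otherwise. A *hole* of a large cluster is a small component of its complement. The cluster together with its holes is a *domain*.

The domains $D_1,\dots,D_r$ are disjoint. Indeed, a large cluster cannot meet a hole of another cluster, because it would lie inside that hole. If holes of two large clusters met, each would contain the other, and their outer neighbours would belong to both clusters.

Put

$$D=\bigcup D_j,\qquad R=\mathbb T\setminus D,\qquad\Gamma=\bigcup\partial D_j,$$

and let $S$ be the set of sites of $D$ not incident to $\Gamma$. Every edge of the *wall* $\Gamma$ is wrong, and $\tau$ is constant on each $D_j\setminus S$.

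Call two edges linked if they lie on a common plaquette. We claim that every linked component of $\partial D_j$ has at least $\ell$ edges. A component with fewer edges lies in a cube of side $\ell$. It meets every plaquette in an even number of edges, so it equals $\partial O$ for some subset $O$ of that cube. The domain $D_j$ is connected and large, and $\partial O\subset\partial D_j$, so $D_j$ is disjoint from $O$. Then $O$ is a union of small components of the complement of $D_j$. There are no such components, which proves the claim.

Let $T_0$ be the set of corners of the plaquettes that meet $\Gamma$. By the claim,

$$|T_0|\le C|\Gamma|,\qquad T_0\text{ has at most }|\Gamma|/\ell\text{ components},\qquad r\le1+2|\Gamma|/\ell.\tag{10}$$

Join each component of $T_0$, by a shortest path, to the grid of coordinate lines through the points of $\ell\mathbb Z^d$. Together with this grid, we obtain a connected set $T$ that contains the origin and satisfies

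$$\Gamma\subset E(T),\qquad|T|\le C\big(|\Gamma|+n\ell^{1-d}\big).\tag{11}$$

Let $n_1$ be the number of wrong edges inside the domains, and $n_2$ the number of correct edges inside $R$. We take

$$\Pi=(\{D_j\},n_1,n_2).$$

There are at most $C^j$ connected sets of $j$ sites containing the origin. Given $T$, one bit per edge of $E(T)$ specifies $\Gamma$. One bit per site of $T$ then specifies which components of the graph with $\Gamma$ removed are domains. Hence

$$H(\Pi)\le C\big([|T|]+\log n\big).\tag{12}$$

Define two densities:

- $\omega_\ell=[|\Gamma|]/n$ is the density of walls.
- $v_\ell$ is the mean fraction of sites that lie in a hole or in a small non-trivial cluster.

Every edge counted by $n_1$ or $n_2$ touches such a site, so $[n_1+n_2]\le Cnv_\ell$.

### The basic inequality

> **Lemma 6.** There is a constant $\ell_0$, a power of two, such that for $a\le t\le b$ and $\ell_0\le\ell\le N/4$,
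> $$\frac d2\,\eta\min(t-a,\,b-t)+\frac t8\,\omega_\ell\le C\Delta(v_\ell+\delta)+C\delta t\,\ell^{-3/2}.\tag{13}$$

*Proof.* Fix a value $\pi$ of $\Pi$. We bound $f_\pi$ in three steps.

First remove the edges of $\Gamma$ by Lemma 2(b), with $j=0$.

Next, subtract from $\tau$ its boundary value in each domain. These values contribute a factor of at most $q^r$. The remaining sum is bounded by a product of two sums. One runs over configurations that vanish outside $S$ and have $n_1$ wrong edges. The other runs over configurations on $R$ that have $n_2$ correct edges.

Finally, move the first sum to time $b$ by Lemma 2(a), and the second to time $a$ by Lemma 2(b). Then drop the restrictions on $n_1$ and $n_2$. The result is

$$\begin{aligned}f_\pi\le{}&r\log q+\bar h^b(S)+h^a(R)-\Big(\frac12-\varepsilon\Big)t|\Gamma|-\frac{t-a}2|E(R)|\\&+C\Delta(n_1+n_2+\varepsilon n)-J_\Gamma-J_{E(R)}+\sum_{i=1}^3\log M_i.\end{aligned}$$

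Here $J_\Gamma$ refers to the times from $0$ to $t$, and $J_{E(R)}$ to the times from $a$ to $t$.

Insert (6) at time $a$, where $1-\mu=\eta$. Insert (7) at time $b$, where $\rho\le2\eta$. To bound the entropy in (7), note that $D\setminus S\subset T_0$, and describe $x_{T_0}$ by its roots and differences along a spanning forest. Fano's inequality and (10) give

$$H(x_{D\setminus S}|y)\le\frac{|\Gamma|}\ell\log q+C|\Gamma|(1+\eta\log q).$$

We now collect the three kinds of terms.

*Surface terms.* Since $|E(R)|=d|R|-\frac12|\partial R|$ and $\partial R\subset\Gamma$, the leading ones are

$$\Big(\frac a4+\frac{t-a}4\Big)|\partial R|-\frac t2|\Gamma|\le-\frac t4|\Gamma|.$$

The other deterministic surface terms, together with $r\log q$, are at most $C(\eta+\delta+1/\ell)t|\Gamma|+\log q$.

*Volume terms.* These are

$$s(b)|S|+\Big(s(a)-\frac d2(t-a)\Big)|R|.$$

Between $a$ and $b$ we have $\eta\le\mu\le1-\eta$. By (1), both coefficients are therefore at most

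$$\bar s=s(t)-\frac d2\eta\min(t-a,\,b-t).$$

In particular $\bar s\ge s(b)\ge0$, so the volume terms are at most $n\bar s$.

*Random terms.* Evaluate at the random index $\Pi$ and average. Lemma 4 controls $G_R$, $G_D$ and $J_{E(R)}$. The last of these is the variable $G_R$ for $f=\sum_e\log w_e(x_e)$. Inequality (3) controls $J_\Gamma$, and Lemma 1 controls each $\log M$.

By (11) and (12), these terms, together with $\log q$ and the entropy $H(\Pi)$ in (2), contribute at most

$$C\delta t\big([|\Gamma|]+n\ell^{1-d}+N^{d/2}\big)\le C\delta t\,n\big(\omega_\ell+2\ell^{-3/2}\big).$$

Substitute everything into (2). If $\ell_0$ is large and $\eta$ is small, the total coefficient of $\omega_\ell$ is at most $-t/8$. This proves (13). ∎

### The window closes

Since $v_\ell\le1$, inequality (13) first gives

$$\omega_\ell\le C\big(\Delta/t+\delta\ell^{-3/2}\big).\tag{14}$$

We use this bound at smaller scales to control $v_\ell$. A set $O$ in a cube of side $2k<N$ satisfies $|O|\le k|\partial O|$. By (8), the holes and non-trivial clusters that fit in a cube of side $\ell_0$ contribute at most $C\delta$ to $v_\ell$.

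Any other hole or small cluster fits in a cube of side $2k$ but not of side $k$, for some power of two $k$ with $\ell_0\le k<\ell$. At scale $k$, such a hole is not filled, so its boundary belongs to the wall. At scale $k$, such a cluster is large, and its domain lies in the same cube of side $2k$. In either case each wall edge is counted at most twice. Thus

$$v_\ell\le C\delta+C\sum_kk\,\omega_k\le C\big(\delta+\ell\Delta/t\big).\tag{15}$$

Now let $t$ be the midpoint of the window. From (13) and (15),

$$\eta\Delta\le C\big(\delta\Delta+\ell\Delta^2/t+\delta t/\ell\big).$$

Suppose that $\Delta\ge4\sqrt\delta\,t/N$. Choose a power of two $\ell$ between $\sqrt\delta\,t/(2\Delta)$ and $\sqrt\delta\,t/\Delta$. Then $\ell\le N/4$, and (9) gives $\ell\ge\ell_0$ if $K$ is large. The last inequality becomes $K\sqrt\delta\,\Delta\le C\sqrt\delta\,\Delta$, which is false for large $K$. Therefore

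$$\Delta\le C\sqrt\delta\,t/N.\tag{16}$$

This already proves (iv). Removing an edge changes $H(x|y)$ by at most $t/2$, so cutting the torus into cubes shows that $s$ converges as $N\to\infty$. The limit is convex. At any common limit point of $a$ and $b$, formula (1) gives the stated bounds on its one-sided derivatives. Since $\eta<1/2$, a convex function has at most one such point.

### The order parameter

Take $\ell=N/4$. By (14), (15) and (16), throughout the window,

$$v_\ell+N\omega_\ell\le C\sqrt\delta.\tag{17}$$

Join each ordered pair of sites by the path that adjusts their coordinates in turn. Each edge is used by a fraction at most $N/n$ of the pairs. So the path of a random pair meets $\Gamma$ with probability at most $N\omega_\ell$.

At time $b$, trivial clusters cover a mean fraction at most $\rho\le2\eta$ of the sites. Suppose two sites lie in large clusters and their path avoids $\Gamma$. Then they lie in the same domain, and hence in the same cluster. By (17), $Q(b)\ge1-C\eta$.

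At time $a$, the order parameter is at most the mean frequency of the most frequent value of $\tau$. By (8) and (1),

$$Q(a)\le\frac{[|Y|]}n+2d\,(1-\rho(a))\le C\eta.$$

The monotonicity of $Q$ completes the proof of (iii).

### The exact width

Let $\alpha$ be the fraction of wrong edges. Choose two edges independently and uniformly, and suppose that the first is correct and the second is wrong. Then either one of them belongs to $\Gamma$ or is counted by $n_1+n_2$, or the first lies in a domain and the second in $R$. In the last case the path between them meets $\Gamma$. So (17) gives

$$[\alpha(1-\alpha)]\le C\sqrt\delta$$

throughout the window.

Fix a small constant $\alpha_0$, chosen before $K$. By (1), we have $[1-\alpha]\ge\eta-\varepsilon$ at time $a$, and $[\alpha]\ge\eta/C$ at time $b$. For large $K$ it follows that

$$\Pr(\alpha\le\alpha_0)\ge\sqrt\delta\ \text{ at time }a,\qquad\Pr(\alpha\ge1-\alpha_0)\ge\sqrt\delta\ \text{ at time }b.$$

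Let $f_1$ and $f_2$ be the free energies of these two sets of configurations. The first bound says that $[e^{f_1^a-h^a}]\ge\sqrt\delta$. Hence $h^a-f_1^a\le\log(2/\sqrt\delta)$ with probability at least $\sqrt\delta/2$. Applying (5) to both variables, and arguing in the same way at time $b$, we get

$$ns(a)-[f_1^a]\le Z,\qquad ns(b)-[f_2^b]\le Z,\qquad Z=C\sigma\log(1/\delta)N^{d/2}.$$

Now Lemma 2(a) for $f_1$ and Lemma 2(b) for $f_2$ give

$$ns(b)\ge[f_1^b]\ge ns(a)-Z-C\alpha_0\Delta n,$$

$$ns(b)\le[f_2^b]+Z\le ns(a)+Z-\Big(\frac12-\varepsilon\Big)d\Delta n+C\alpha_0\Delta n.$$

For small $\alpha_0$ these imply $\Delta n\le CZ$. This is the upper bound in (ii).

The lower bound follows the argument of Chayes, Chayes, Fisher and Spencer [14]. The posterior is a function, not depending on $t$, of the endpoints $y_e(t)$ in the first model and of the unordered observations in the second. The joint laws of $x$ and these data at times $a$ and $b$ have relative entropy at most $Cq\Delta^2n$. Pinsker's inequality gives

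$$\tfrac12\le\rho(a)-\rho(b)\le C\sqrt q\,\Delta N^{d/2}.$$

This completes the proof of the theorem. ∎

## 6. What is New?

Iba's formulas give the energy on the Nishimori line. The theorem shows that, in the same Bayesian setting, one can also determine the order of the transition, the size of the jump and its finite-size scaling. The evidence for a first-order transition in [3, 4, 5] is either mean-field or numerical.

Large alphabets are known to produce a first-order transition in the pure Potts model [15]. There the rounding window has width $N^{-d}$ [16], and the transition has latent heat. Here the energy is analytic, and the fluctuations of the data widen the window to $N^{-d/2}$.

With quenched disorder, the closest rigorous work concerns coexistence in the random field Ising model [17, 18] and its generalization [19]. Those arguments use a symmetry that exchanges the phases. Our two phases have no such symmetry.

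Lemma 4 adapts the known ideas of [12, 13], and conditional free energies such as $G_A$ go back to Aizenman and Wehr [20]. The new ingredients are the Bayesian bounds of Lemma 5 and their use at the two ends of the window in Lemma 6. Each phase is estimated at a time when it is known to dominate. No expansion of either phase is required.

The restriction $d\ge3$ is essential. For $d=2$, the rounding theorem of [20] excludes a jump in the Potts gauge glass, because $1-\rho$ is conjugate to the mean of a random coupling.

The theorem has two limitations. It needs a large alphabet, so it does not cover the particular five-spin model simulated in [5]. Also, below $t_c$ we prove that $Q$ is small, but not that it tends exactly to the paramagnetic value $1/q$.

## 7. Finite-temperature Decoding

The theorem constrains all decoders, including those that work away from the Nishimori line. Let $\hat x(y)$ be any estimator, for example one based on a Gibbs distribution at a wrong temperature or at zero temperature. Conditioning on $y$ and using the Cauchy–Schwarz inequality, we find

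$$\Pr(\hat x_e=x_e)\le\sqrt{1-\rho},\qquad\frac1{n^2}\sum_{i,j}\Pr(\hat x_i-\hat x_j=x_i-x_j)\le\sqrt Q.$$

Bounds of this type are familiar [1, 21] and need no gauge invariance. For $t\le a$, the theorem makes both right-hand sides at most $C\sqrt\eta$. No decoder then recovers more than a small fraction of the differences.

For $t\ge b$, consider the finite-temperature decoder that maximizes each marginal $P_e$. Since $\max_cP_e(c)\ge\sum_cP_e(c)^2$, its error rate is at most $\rho\le2\eta$.

Optimal decoding thus passes from almost complete failure to almost complete success within a time of order $N^{-d/2}$. The message has entropy $\log q$ per site, and the channels supply capacity $dt/2$ per site. By (i), this change occurs within a factor $1+O(\sqrt\delta)$ of Shannon's limit, although every transmitted symbol involves only two neighbouring sites.
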